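\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Hyperbolic groupoids: conformal measures without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\coc}{\nu}
\newcommand{\arr}{\longrightarrow}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\pG}{\widetilde{\G}}
\newcommand{\be}{\mathsf{o}}
\newcommand{\en}{\mathsf{t}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{examp}{Example}[section]

\begin{document}

\begin{abstract}
We give a short proof of Nekrashevych's theorem on existence and
uniqueness of the Patterson-Sullivan measure of a minimal hyperbolic
groupoid. The measure is a limit of averages over weighted F{\o}lner
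sets in the Cayley graphs of the groupoid itself, and uniqueness is
proved with a partition of unity. The dual groupoid is not used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hyperbolic groupoids were introduced by V.~Nekrashevych
in~\cite{nek:hyperbolic} as a common setting for boundary actions of
hyperbolic groups, expanding maps, and the holonomy pseudogroups of
Smale spaces and Anosov flows. He proved in~\cite{nek:psmeasure} that a
minimal hyperbolic groupoid $\G$ with a Busemann quasi-cocycle $\coc$
carries an analog of the Patterson-Sullivan
measure~\cite{patterson,sullivan,coornaert}. A germ $g$ scales this
measure by $e^{-\beta\coc(g)}$ up to a bounded factor, where $\beta$ is
the entropy, and the measure is equivalent to a Hausdorff measure of the
hyperbolic metric. When $\coc$ is a H\"older continuous cocycle, exactly
one measure, up to a scalar, is scaled by precisely
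$e^{-\beta\coc(g)}$. Our aim is to prove these statements directly from
the definitions.

The proof in~\cite{nek:psmeasure} places the measure on the boundary of
a Cayley graph of the dual groupoid $\G^\top$. It needs the duality
theorem of~\cite{nek:hyperbolic}, sharp estimates on the growth of
cones, equality of the entropies of $\G$ and $\G^\top$, and a duality
theory for H\"older cocycles. Uniqueness is then derived from Ahlfors
regularity and the theorems of Vitali and Lebesgue. We know of no other
proof in this generality.

All of this can be replaced by two observations. First, if a vertex $g$
of a Cayley graph is given the weight $e^{-\beta\coc(g)}$, then the
cones have subexponential weighted growth, by the very definition of
$\beta$. Hyperbolicity shows that a thick neighborhood of a level of a
cone lies in a few cones. So the graphs contain weighted F{\o}lner sets,
and the targets of their elements accumulate to the required
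measure. Second, two such measures can be compared on each element of a
partition of unity built from inverse branches, provided that the
partition is slightly truncated.

Passing from subexponential growth to F{\o}lner sets, and from them to
invariant measures, is the method of J.~Plante~\cite{plante} and
S.~Goodman and J.~Plante~\cite{goodmanplante}. Its weighted form, for
continuous cocycles on finitely generated pseudogroups of compact
spaces, is due to F.~Alcalde Cuesta and
A.~Rechtman~\cite[Theorem~3.6]{alcalderechtman}. Our
Proposition~\ref{pr:existence} adapts their argument, and our
contribution to existence is Proposition~\ref{pr:folner}. For a single
map, conformal measures were built from trees of preimages by M.~Denker
and M.~Urba\'nski~\cite{denkerurbanski}.

Expanding small sets to a definite size with bounded distortion is a
classical way to prove ergodicity, see~\cite{bfms} for conformal
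actions. Discarding an exponentially thin margin at each step is also a
familiar device in hyperbolic dynamics. S.~Gou\"ezel and
C.~Liverani~\cite[Section~9]{gouezelliverani} study conformal leafwise
measures in a related way, using partitions with null boundaries.

Metrics adapted to hyperbolic dynamics go back to D.~Fried~\cite{fried},
and their Hausdorff measures were studied by
U.~Hamenst\"adt~\cite{hamenstadt} and
B.~Hasselblatt~\cite{hasselblatt}; see also~\cite{haissinskypilgrim}.

\subsection*{Overview of the paper}

Section~\ref{s:groupoids} contains the definitions and the statement of
the result, Theorem~\ref{th:main}. The F{\o}lner sets are found in
Section~\ref{s:growth}. In Section~\ref{s:measures} we construct a
quasi-conformal measure and compare any two of them. The theorem on
H\"older cocycles follows in a few lines in Section~\ref{s:continuous}.

The hyperbolic metric plays no role up to that point. In
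Section~\ref{s:metric} we identify the measure with a Hausdorff measure
and, for Hausdorff groupoids, construct the metric without duality.

No result of~\cite{nek:hyperbolic,nek:psmeasure} is used in the
proofs. The auxiliary theorems on growth and duality listed above are
bypassed, and we do not reprove them. Statements
of~\cite{nek:psmeasure} are numbered as in its arXiv version.

\section{Hyperbolic groupoids}
\label{s:groupoids}

\subsection{Groupoids and pseudogroups}

Let $\pG$ be a pseudogroup of homeomorphisms between open subsets of a
locally compact metrizable space $\G^{(0)}$, and let $\G$ be its
groupoid of germs. The germ $g=(F, x)$ has origin $\be(g)=x$ and target
$\en(g)=F(x)$. We identify points with units, and $F\in\pG$ with the
open set of its germs, so that $\be(F)$ and $\en(F)$ are the domain and
the range of $F$. We write $\G_x$ for the set of germs with origin $x$,
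$\G_x^X$ for those among them with target in $X$, and $\G|_X$ for the
set of germs with both ends in $X$. The groupoid is \emph{minimal} if
all orbits are dense. It is not assumed to be Hausdorff.

A subset of $\G$ is \emph{bounded} if it lies in a compact set. Products
and inverses of bounded sets are bounded. A bounded set is covered by
finitely many elements of $\pG$, so it has boundedly many elements with
any given origin or target. An element of $\pG$ is \emph{extendable} if
it is the restriction of some $F\in\pG$ to a set with compact closure in
$\be(F)$. Such elements are bounded, are closed under products and
inverses, and form a basis of the topology of $\G$.

The notations $a\doteq b$ and $a\asymp b$ mean that $a-b$, respectively
$a/b$ and $b/a$, are uniformly bounded. The letter $c$ denotes positive
constants that may change from line to line.

\subsection{Cayley graphs}

A \emph{generating pair} $(S, X)$ consists of a compact set
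$X\subset\G^{(0)}$ whose interior $X^\circ$ meets all orbits, and a
compact set $S\subset\G|_X$ such that word length with respect to
$S\cup S^{-1}$ is finite and locally bounded on $\G|_X$. Thus a subset
of $\G|_X$ is bounded if and only if it has bounded word length. For
$x\in X$, the \emph{Cayley graph} $\G(x, S)$ has vertex set $\G_x^X$ and
edges joining $g$ to $sg$ for $s\in S$. Its degrees are uniformly
bounded, and we denote its metric by $d$.

A \emph{backward ray} is a sequence of vertices $g_0, g_1, \ldots$ with
$g_k\in Sg_{k+1}$. The \emph{cone} of a vertex $a$ is
$T_a=\bigcup_{n\ge 0}S^na$. A sequence of vertices is a
\emph{$\Lambda$-quasi-geodesic} if $d(g_k, g_{k+1})\le\Lambda$ and
$|k-l|\le\Lambda d(g_k, g_l)$ for all $k, l$.

\begin{defi}[\cite{nek:hyperbolic,nek:psmeasure}]
\label{def:hyperbolic}
The groupoid $\G$ is \emph{hyperbolic} if, for some generating pair
$(S, X)$, some metric $|\cdot|$ on a neighborhood $W$ of $X$, and some
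$\lambda<1$, $\delta>0$, $\Lambda\ge 1$, the following holds.
\begin{enumerate}
\item Elements of $\pG$ are locally Lipschitz on $W$.
\item Elements of $S$ are germs of $\lambda$-contractions.
\item $\be(S)=\en(S)=X$.
\item All graphs $\G(x, S)$ are $\delta$-hyperbolic.
\item All backward rays in $\G(x, S)$ are $\Lambda$-quasi-geodesics
with a common limit $\omega_x\in\partial\G(x, S)$.
\end{enumerate}
\end{defi}

From now on $\G$ is minimal and hyperbolic, and these data are fixed. We
take $W$ open and relatively compact. Balls $B(y, r)$ are taken in $W$.

We use the following standard consequence of stability of
quasi-geodesics and thinness of triangles,
see~\cite[III.H.1 and III.H.3]{bridsonhaefliger}.

\begin{itemize}
\item[(T)] In a locally finite $\delta$-hyperbolic graph, every
$\Lambda$-quasi-geodesic ray converges to a boundary point. There is
$D=D(\delta, \Lambda)$ such that if two such rays $\gamma, \gamma'$
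start at $g, g'$ and have the same limit, then $\gamma$ lies in the
$D$-neighborhood of $\gamma'\cup[g, g']$, for any geodesic $[g, g']$.
\end{itemize}

\begin{lemma}
\label{lem:cones}
\begin{enumerate}
\item If $g\in S^n\cap\G_x$ and $d(g, h)+D<n/\Lambda$, then $h\in T_a$
for some vertex $a$ with $d(a, x)\le D$.
\item A set of vertices that does not accumulate at $\omega_x$ is
covered by finitely many cones.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some backward ray from $g$ passes through $x$ after $n$ steps. Hence
$d(g, x)\ge n/\Lambda$, and $x$ is more than $D$ away from $[g, h]$.
By~(T), a backward ray from $h$ has a vertex $a$ with $d(a, x)\le D$.

(2) Fix a backward ray from $x$. A sufficiently remote vertex $b$ of
this ray is more than $D$ away from $[x, h]$ for all $h$ in the set,
since otherwise the set accumulates at $\omega_x$. By~(T), every such
$h$ lies in a cone $T_a$ with $d(a, b)\le D$.
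\end{proof}

A \emph{quasi-cocycle} is a function $\coc:\G\arr\R$ for which there is
$\eta>0$ such that $|\coc(gh)-\coc(g)-\coc(h)|\le\eta$ for composable
$g, h$, and every $g$ has a neighborhood on which
$|\coc-\coc(g)|\le\eta$. It is bounded on bounded sets. We call it
\emph{Busemann} if, for some $\kappa\ge 1$,
\begin{equation}
\label{eq:busemann}
\coc(g)\ge n/\kappa-\kappa\qquad\text{for all }n\ge 0,\ g\in S^n.
\end{equation}
In~\cite{nek:psmeasure}, $\coc$ is required to be coarsely equivalent to
the Busemann function based at $\omega_x$. This
implies~\eqref{eq:busemann}, which is all we need.

We fix a Busemann quasi-cocycle $\coc$. It is bounded below on each
cone. After increasing $\kappa$, we have $|\coc(g)|\le\kappa n$ for all
$g$ of word length at most $n$, where $n\ge 1$.

\subsection{Contracting systems}

\begin{defi}
A \emph{contracting system} is a finite family $F_1, \ldots, F_N\in\pG$
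of extendable $\frac12$-contractions such that $\be(F_i)\subset X$ and
$\coc\ge 1+\eta$ on $F_i$ for all $i$, and
$X\subset\bigcup_i\en(F_i)\subset W$.
\end{defi}

\begin{lemma}
Contracting systems exist.
\end{lemma}

\begin{proof}
Cover $X$ by the ranges of finitely many extendable Lipschitz elements
of $\pG$ with domains in $X^\circ$. Given $y\in X$ and $n$, choose
$g\in S^n$ with $\en(g)=y$, and a germ $r$ of one of these elements with
$\en(r)=\be(g)$. For large $n$, the product $gr$ is a germ of a
$\frac12$-contraction and $\coc(gr)\ge 1+2\eta$. Take a small extendable
neighborhood of $gr$. Finitely many of the resulting ranges cover $X$.
\end{proof}

Fix a contracting system. For a word $w=i_1\ldots i_n$ put
$F_w=F_{i_1}\cdots F_{i_n}$. We write $|w|=n$ and denote by $w|k$ the
prefix of length $k$. If $F_w$ is non-empty, let $\coc_w$ be the infimum
of $\coc$ on $F_w$, so that $n\le\coc_w\le cn$. To the empty word we
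assign the identity of $W$ and the value $\coc_w=0$.

When $w$ is understood, we write $y_k=F_{w|k}^{-1}(y)$ for
$y\in\en(F_w)$. Then $y_k\in X$ for $k\ge 1$, and
\begin{equation}
\label{eq:contraction}
|y_k-z_k|\le 2^{k-n}|y_n-z_n|\le 2^{k-n}\diam X
\qquad(y, z\in\en(F_w),\ n\ge 1).
\end{equation}

Choose compact sets $K_i\subset\en(F_i)$ whose interiors cover $X$, and
$\epsilon>0$ such that $B(F_i^{-1}(y), \epsilon)\subset\be(F_i)$ for
$y\in K_i$. We say that $w$ is an \emph{itinerary} of a point
$y\in X\cap\en(F_w)$ if $y_{k-1}\in K_{i_k}$ for $k=1, \ldots, n$. Every
itinerary can be continued indefinitely. Since the $F_i$ are
contractions, induction gives
\begin{equation}
\label{eq:ball}
B(y_n, \epsilon)\subset\be(F_w)\qquad\text{if $w$ is an itinerary of $y$.}
\end{equation}

\begin{defi}
The quasi-cocycle $\coc$ has \emph{bounded distortion} if, for some
contracting system, $\coc(g)\doteq\coc_w$ for all words $w$ and all
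$g\in F_w$.
\end{defi}

When this holds we work with such a system. Then
$\coc_{uv}\doteq\coc_u+\coc_v$ whenever $F_{uv}$ is non-empty.

\subsection{Statement of the result}

The \emph{entropy} $h(\coc)$ is the infimum of those $s$ for which
\[\sum_{g\in T_x}e^{-s\coc(g)}<\infty\qquad\text{for all }x\in X.\]
The sets $S^n\cap\G_x$ are non-empty and grow at most exponentially, so
$0\le h(\coc)<\infty$ by~\eqref{eq:busemann}. By
Lemma~\ref{lem:cones}(2), one may equally sum over all sets of vertices
not accumulating at $\omega_x$. So this is the entropy
of~\cite[Section~4]{nek:psmeasure}. We denote it by $\beta$.

For a measure $\mu$ and $F\in\pG$, define $F^*\mu$ on $\be(F)$ by
$F^*\mu(E)=\mu(F(E))$.

\begin{defi}
A non-zero Radon measure $\mu$ on $\G^{(0)}$ is \emph{quasi-conformal of
exponent $s$} if every germ $g$ has a neighborhood $F\in\pG$ such that
$F^*\mu\asymp e^{-s\coc(g)}\mu$ on $\be(F)$, with constants independent
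of $g$. If $\coc$ is a continuous cocycle, then $\mu$ is
\emph{conformal} if $F^*\mu=e^{-\beta\coc(F, \cdot)}\mu$ for all
$F\in\pG$.
\end{defi}

\begin{defi}
\label{def:metric}
A metric $\rho$ on $X$, compatible with the topology, is
\emph{hyperbolic of exponent $\alpha>0$} if, for some contracting
system,
\[\rho(F_w(y), F_w(z))\asymp e^{-\alpha\coc(F_w, y)}\rho(y, z)\]
for all words $w$ and all distinct $y, z\in X\cap F_w^{-1}(X)$.
\end{defi}

This is the scaling property that characterizes the metrics defined by
duality in~\cite{nek:psmeasure}, see Proposition~3.4 and Theorem~3.6
there. A cocycle $\coc$ is \emph{H\"older continuous} if there is $p>0$
such that all functions $\coc(F, \cdot)$ are continuous, and are locally
$p$-H\"older with respect to $|\cdot|$ or to a hyperbolic metric.

\begin{theorem}
\label{th:main}
Let $\G$ be a minimal hyperbolic groupoid with a Busemann quasi-cocycle
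$\coc$, and let $\beta=h(\coc)$.
\begin{enumerate}
\item We have $\beta>0$, and there is a quasi-conformal measure of
exponent $\beta$. If $\coc$ is a continuous cocycle, there is a
conformal measure.
\item If $\coc$ has bounded distortion, then all quasi-conformal
measures have exponent $\beta$, and any two of them satisfy
$\mu\asymp\mu'$.
\item If $\coc$ is a H\"older continuous cocycle, then a conformal
measure exists and is unique up to a constant factor.
\item If $\rho$ is a hyperbolic metric of exponent $\alpha$, then $\coc$
has bounded distortion, and every quasi-conformal measure $\mu$
satisfies $\mu(B_\rho(y, r))\asymp r^{\beta/\alpha}$ for $y$ in any
compact subset of $X^\circ$ and all small $r$. On $X^\circ$, it is
comparable to the $\beta/\alpha$-dimensional Hausdorff measure of
$\rho$.
\end{enumerate}
\end{theorem}

Part~(3) is Theorem~6.7 of~\cite{nek:psmeasure}. The other parts
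correspond to Propositions~5.3, 5.4, 5.7 and Corollary~5.5 there.

Bounded distortion appears in~\cite{nek:psmeasure} as Corollary~3.5,
which rests on compatibility of $\coc$ with the product structure of the
geodesic quasi-flow. Here we prove it in the situations of~(3)
and~(4). It is a hypothesis in~(2) because it does not follow
from~\eqref{eq:busemann}, and~(2) is false without it
(Example~\ref{ex:gmeasures}).

\section{Growth and entropy}
\label{s:growth}

For a finite set $\Phi\subset\G_x^X$, let $\Phi^{+M}$ be its closed
$M$-neighborhood in the Cayley graph, and put
\[m(\Phi)=\sum_{g\in\Phi}e^{-\beta\coc(g)}.\]

\begin{proposition}
\label{pr:folner}
For every integer $M\ge 1$ there exist $x\in X$ and a non-empty finite
set $\Phi\subset\G_x^X$ such that $m(\Phi^{+M})\le(1+1/M)\,m(\Phi)$.
\end{proposition}

\begin{proof}
Suppose that this fails for some $M$. Take any $x\in X$, and put
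$L_n=S^n\cap\G_x$ and $j=\lfloor n/(2\Lambda M)\rfloor$. Applying our
assumption $j$ times, we get
\[m(L_n)\le(1+1/M)^{-j}\,m(L_n^{+jM}).\]
For $n>2\Lambda D$, Lemma~\ref{lem:cones}(1) places $L_n^{+jM}$ in the
set $T=\bigcup_{d(a, x)\le D}T_a$, a finite union of cones independent
of $n$. Elements of $L_n^{+jM}$ have word length at most $2n$, so they
satisfy $|\coc|\le 2\kappa n$. Hence, for every $\tau>0$,
\[\sum_{g\in L_n}e^{-(\beta-\tau)\coc(g)}\le
e^{4\kappa\tau n}(1+1/M)^{-j}\sum_{g\in T}e^{-(\beta+\tau)\coc(g)}.\]
The last series converges, by the definition of $\beta$ and because
$T_a=T_{\en(a)}\cdot a$. Choose $\tau$ with
$4\kappa\tau<\ln(1+1/M)/(2\Lambda M)$. This choice does not depend on
$x$, and it makes the right-hand side decay exponentially in $n$. Thus
$\sum_{g\in T_x}e^{-(\beta-\tau)\coc(g)}$ converges for all $x$,
contrary to the definition of $\beta$.
\end{proof}

\section{Quasi-conformal measures}
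\label{s:measures}

\subsection{Existence}

\begin{proposition}
\label{pr:existence}
There is a quasi-conformal measure of exponent $\beta$, which is
conformal if $\coc$ is a continuous cocycle.
\end{proposition}

\begin{proof}
For each $y\in\G^{(0)}$ choose a germ $r_y\in\G_y^X$, with $r_y=y$ for
$y\in X$, so that $\{r_y:y\in E\}$ is bounded for every compact set
$E$. To do this, cover $\G^{(0)}$ by domains of extendable elements with
ranges in $X$, and pass to a locally finite refinement. Write
$\bar g=r_{\en(g)}g$. For finite $\Phi\subset\G_x^X$ define
\[\mu_\Phi=\sum_{g\in\G_x,\ \bar g\in\Phi}e^{-\beta\coc(g)}\delta_{\en(g)}.\]
Then $\mu_\Phi(X)=m(\Phi)$. Also $\mu_\Phi(E)\le c_E\,m(\Phi)$ for
compact $E$, since on $\en^{-1}(E)$ the map $g\mapsto\bar g$ is
boundedly finite-to-one and changes $\coc$ by a bounded amount.

For each $M$ take $\Phi$ from Proposition~\ref{pr:folner}, and put
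\[\mu_M=\mu_\Phi/m(\Phi),\qquad\mu_M^+=\mu_{\Phi^{+M}}/m(\Phi).\]
The difference $\mu_M^+-\mu_M$ is a positive measure giving mass at most
$c_E/M$ to $E$. Hence, along a free ultrafilter, both sequences converge
on continuous compactly supported functions to one Radon measure
$\mu$. Since $X$ is compact, $\mu(X)\ge 1$.

Let $F\in\pG$, and let $u$ be a continuous function on $\be(F)$ such
that $\coc(Fg)\le\coc(g)+u(\en(g))$ whenever $\en(g)\in\be(F)$. We claim
that
\begin{equation}
\label{eq:onesided}
F^*\mu\ge e^{-\beta u}\mu.
\end{equation}
Let $f\ge 0$ be continuous with compact support in $\en(F)$. For
$y=\en(g)$ in $F^{-1}(\supp f)$, the element
$\overline{Fg}\cdot\bar g^{-1}=r_{F(y)}\cdot(F, y)\cdot r_y^{-1}$ stays
in a bounded subset of $\G|_X$. So, for large $M$ and such $g$, the
inclusion $\bar g\in\Phi$ implies $\overline{Fg}\in\Phi^{+M}$. As
$g\mapsto Fg$ is injective, comparing the sums term by term gives
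\[\int f\,d\mu_M^+\ge\int(f\circ F)\,e^{-\beta u}\,d\mu_M.\]
Passing to the limit proves~\eqref{eq:onesided}.

If $\coc$ is a continuous cocycle, take $u=\coc(F, \cdot)$. The same
inequality for $F^{-1}$ turns~\eqref{eq:onesided} into an equality. In
general, let $F$ be a neighborhood of a germ $g$ on which
$|\coc-\coc(g)|\le\eta$. Use the constant $u=\coc(g)+2\eta$ for $F$, and
$u=-\coc(g)+2\eta$ for $F^{-1}$. This gives
$F^*\mu\asymp e^{-\beta\coc(g)}\mu$ with constants $e^{\pm2\beta\eta}$.
\end{proof}

\begin{lemma}
\label{lem:shadow}
Let $\mu$ be quasi-conformal of exponent $s$. Suppose that $s=0$ or that
$\coc$ has bounded distortion. Then, for all $y\in X$ and all
itineraries $w$ of $y$ of length $n\ge 1$,
\[\mu(\en(F_w))\asymp\mu\bigl(F_w(B(y_n, \epsilon))\bigr)\asymp e^{-s\coc_w}.\]
\end{lemma}

\begin{proof}
The support of $\mu$ is closed and invariant, so it is $\G^{(0)}$ by
minimality. Hence $\mu(B(z, \epsilon))$ is bounded away from zero for
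$z\in X$. Now use the inclusions
$B(y_n, \epsilon)\subset\be(F_w)\subset X$ and the relation
$F_w^*\mu\asymp e^{-s\coc_w}\mu$, which holds locally, with uniform
constants, and therefore on all of $\be(F_w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
It remains to exclude $\beta=0$. In that case Lemma~\ref{lem:shadow}
and~\eqref{eq:contraction} show that all points of $X$ are atoms of mass
bounded away from zero. So $X$ is finite, and any $x\in X^\circ$ is
isolated. A germ at an isolated point is determined by its target. Thus
$\G(x, S)$ is finite, which is impossible, as it contains a
quasi-geodesic ray.
\end{proof}

\subsection{Comparison of quasi-conformal measures}

The next proposition, together with Proposition~\ref{pr:existence},
proves Theorem~\ref{th:main}(2).

\begin{proposition}
\label{pr:comparison}
Suppose that $\coc$ has bounded distortion. If $\mu$ and $\mu'$ are
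quasi-conformal of exponents $s\le s'$, then $s=s'$ and $\mu'\le c\mu$.
\end{proposition}

\begin{proof}
Choose $L$-Lipschitz functions $\varphi_i:W\arr[0, 1]$ vanishing outside
$K_i$, whose sum is at most $1$ on $W$ and equal to $1$ on $X$. Put
$\theta=1/(4N)$, and decrease $\epsilon$ so that
$L\epsilon\le\theta$. For $w=i_1\ldots i_n$ and $y\in\en(F_w)$ define
\[P_w(y)=\prod_{k=1}^n\varphi_{i_k}(y_{k-1}),\qquad
Q_w(y)=\prod_{k=1}^n\bigl(\varphi_{i_k}(y_{k-1})-2^{k-n}\theta\bigr)_+,\]
where $a_+=\max(a, 0)$. Extend both functions by zero. Summing over
$i_n$, then over $i_{n-1}$, and so on, we obtain
\begin{equation}
\label{eq:sums}
\sum_{|w|=n}P_w\le 1\ \text{ on }W,\qquad
\sum_{|w|=n}Q_w\ge\prod_{k=1}^n(1-2^{k-n}N\theta)\ge\frac12\ \text{ on }X.
\end{equation}

Suppose that $y\in X$ and $Q_w(y)>0$. Then $w$ is an itinerary of
$y$. For $z\in F_w(B(y_n, \epsilon))$,
inequality~\eqref{eq:contraction} gives
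$\varphi_{i_k}(z_{k-1})\ge\varphi_{i_k}(y_{k-1})-2^{k-n}\theta$ for all
$k$, so $P_w(z)\ge Q_w(y)$. By Lemma~\ref{lem:shadow} and the inequality
$\coc_w\ge n$,
\begin{align*}
Q_w(y)\,\mu'(\en(F_w))
&\le ce^{-(s'-s)n}\,Q_w(y)\,\mu\bigl(F_w(B(y_n, \epsilon))\bigr)\\
&\le ce^{-(s'-s)n}\int P_w\,d\mu.
\end{align*}
Taking the supremum over $y\in X$, we get
\[\int_XQ_w\,d\mu'\le ce^{-(s'-s)n}\int P_w\,d\mu.\]

Let $E\subset X$ be compact, and let $E_n$ be the union of those sets
$\en(F_w)$ with $|w|=n$ that meet $E$. Sum the last inequality over the
corresponding words. By~\eqref{eq:sums},
\[\mu'(E)\le 2ce^{-(s'-s)n}\mu(E_n).\]
The sets $E_n$ are relatively compact and, by~\eqref{eq:contraction},
decrease to $E$. Since $\mu'(X)>0$, letting $n\to\infty$ gives $s'=s$
and $\mu'\le 2c\mu$ on $X$.

Finally, every point of $\G^{(0)}$ is the target of a germ with origin
in $X^\circ$. A small neighborhood of this germ scales $\mu$ and $\mu'$
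by the same factor, up to uniform constants. So $\mu'\le c\mu$
everywhere, with a larger $c$.
\end{proof}

\section{Continuous cocycles}
\label{s:continuous}

\begin{lemma}
\label{lem:distortion}
If $\coc$ is a H\"older continuous cocycle, or if a hyperbolic metric
exists, then $\coc$ has bounded distortion.
\end{lemma}

\begin{proof}
Suppose that a hyperbolic metric exists, and take the system from
Definition~\ref{def:metric}. Interchanging $y$ and $z$ in that
definition gives $\coc(F_w, y)\doteq\coc(F_w, z)$ for
$y, z\in X\cap F_w^{-1}(X)$. This applies to all $y, z\in\be(F_{iw})$,
and $\coc$ is bounded on $F_i$. Hence $\coc$ has bounded oscillation on
$F_{iw}$.

Suppose now that $\coc$ is a cocycle that is locally $p$-H\"older with
respect to $|\cdot|$. Each $\coc(F_i, \cdot)$ is $p$-H\"older, since
$F_i$ is extendable. For $y, z\in\en(F_w)$ and $n=|w|\ge1$, the cocycle
identity and~\eqref{eq:contraction} give
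\[|\coc(F_w, y_n)-\coc(F_w, z_n)|\le c\sum_{k=1}^n|y_k-z_k|^p
\le\frac{c(\diam X)^p}{1-2^{-p}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Existence is part of Proposition~\ref{pr:existence}. For uniqueness we
use a standard extremality argument. Let $\mu$ and $\mu'$ be conformal,
and let $\tau$ be the largest number with $\tau\mu'\le\mu$. If
$\mu-\tau\mu'$ is non-zero, then it is conformal. By
Lemma~\ref{lem:distortion} and Proposition~\ref{pr:comparison}, it then
dominates a positive multiple of $\mu'$, contrary to the choice of
$\tau$. So $\mu=\tau\mu'$.
\end{proof}

\begin{examp}
\label{ex:gmeasures}
Let $X=\{0, 1\}^{\mathbb{N}}$, and let $\G$ be generated by the set $S$
of germs of the two maps $z\mapsto az$, $a\in\{0, 1\}$. It is minimal
and hyperbolic, and its Cayley graphs are trees. Let $\psi>0$ be a
continuous function with $\psi(0z)+\psi(1z)=1$. Assigning the value
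$-\ln\psi(az)$ to the germ of $z\mapsto az$ at $z$ defines a continuous
cocycle of entropy $1$ that satisfies~\eqref{eq:busemann}.

Its conformal probability measures are the $g$-measures of
$\psi$. M.~Bramson and S.~Kalikow~\cite{bramsonkalikow} found a function
$\psi$ with more than one $g$-measure. So continuity is not enough for
uniqueness in Theorem~\ref{th:main}(3). By the proof just given, the
conclusion of part~(2) fails for this cocycle too.
\end{examp}

\section{Hyperbolic metric}
\label{s:metric}

\subsection{Hausdorff measure}

\begin{proof}[Proof of Theorem~\ref{th:main}(4)]
By Lemma~\ref{lem:distortion} and its proof, $\coc$ has bounded
distortion for the system of Definition~\ref{def:metric}. So $\mu$ has
exponent $\beta$. We claim that, for every itinerary $w$ of $y\in X$,
\[B_\rho(y, c^{-1}e^{-\alpha\coc_w})\subset X\cap\en(F_w)\subset
B_\rho(y, ce^{-\alpha\coc_w}).\]
The second inclusion holds because $X$ has finite diameter. For the
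first, choose $r_0>0$ such that $B_\rho(y', r_0)\subset\en(F_i)$ for all
$i$ and all $y'\in X\cap K_i$. If $z\in X\cap\en(F_{w|k})$ and $k<|w|$,
then $\rho(y_k, z_k)\le c'e^{\alpha\coc_w}\rho(y, z)$ for a uniform
$c'$. When the right-hand side is less than $r_0$, we get
$z_k\in\en(F_{i_{k+1}})$, that is, $z\in\en(F_{w|k+1})$. The claim
follows by induction on $k$.

Along an infinite itinerary, the numbers $\coc_{w|n}$ tend to infinity
with bounded steps. If $y$ lies in a compact set $E\subset X^\circ$,
then $\en(F_{w|n})\subset X$ for all $n$ beyond a bound depending only
on $E$. Hence the claim and Lemma~\ref{lem:shadow} give
$\mu(B_\rho(y, r))\asymp r^{\beta/\alpha}$ for $y\in E$ and $r<r_E$,
with constants independent of $E$.

The upper bound, applied to any cover of $E$ by small sets, gives
$\mu(E)\le c\mathcal{H}^{\beta/\alpha}(E)$. The lower bound, applied to
the disjoint $r/2$-balls around a maximal $r$-separated subset of $E$,
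gives $\mathcal{H}^{\beta/\alpha}(E)\le c\mu(E)$ as $r\to 0$.
\end{proof}

Since $X^\circ$ meets all orbits, these conclusions carry over locally
to any open set to which $\rho$ is extended so that $\pG$ acts by
locally bi-Lipschitz maps.

\subsection{Construction of the metric}

Theorem~\ref{th:main} is now proved. To complete the picture, we show
that the metric does not require duality either. In this subsection we
assume that $\coc$ has bounded distortion, which is necessary by
Lemma~\ref{lem:distortion}, and that $\G$ is Hausdorff. The latter
assumption is used only in the following form.

\begin{itemize}
\item[(H)] For extendable $U, V\in\pG$ there is $\epsilon'>0$ such that,
if $(U, y)=(V, y)$ for some $y\in X$, then $U(z)=V(z)$ for all
$z\in X\cap\be(U)\cap\be(V)$ with $|y-z|<\epsilon'$.
\end{itemize}

Indeed, in the compact set
$X\cap\overline{\be(U)}\cap\overline{\be(V)}$, the points where the
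extensions of $U$ and $V$ have equal germs form an open and closed
subset. The construction in~\cite{nek:psmeasure} also relies on
persistence of equalities of germs (Lemma~2.5 there), and
Lemma~\ref{lem:engulf} below is our version of that statement. We do not
construct the metric without~(H).

Let $g\in\G|_X$, and let $v$ be an infinite word such that
$\en(g)\in\en(F_{v|l})$ for all $l$. We call the sequence of vertices
$g_l=F_{v|l}^{-1}g$ a \emph{descending ray}. Its steps have bounded
length, and each step decreases $\coc$ by an amount between $1$ and a
constant. Since $\coc(g_lg_k^{-1})\ge k-l$ for $k>l$, descending rays
are quasi-geodesics with a uniform constant. As $\coc(g_l)\to-\infty$,
such a ray is not covered by finitely many cones. By
Lemma~\ref{lem:cones}(2), it converges to $\omega_{\be(g)}$. Thus~(T)
applies to any two descending rays in one Cayley graph.

\begin{lemma}
\label{lem:engulf}
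For every extendable $U\in\pG$ there is $c_U$ with the following
property. If $y, z\in X\cap U^{-1}(X)$ belong to $\en(F_v)$, and $w$ is
an itinerary of $U(y)$ with $\coc_w\le\coc_v-c_U$, then
$U(z)\in\en(F_w)$.
\end{lemma}

\begin{proof}
All bounds in this proof depend only on $U$. Let $n=|v|$ and
$y'=U(y)$. Continue $v$ and $w$ by itineraries to infinite words
$\hat v$ and $\hat w$. The descending rays
\[g_l=(F_{\hat v|l}^{-1}, y),\qquad h_k=(F_{\hat w|k}^{-1}U, y)\]
start a bounded distance apart. By~(T), each $g_l$ is at bounded
distance from some $h_k$, and then $\coc(h_k)\doteq\coc(g_l)$. Since
$\coc$ decreases by at least $1$ at each step, we may take for $k$ the
least index $k(l)$ with $\coc(h_k)-\coc(h_0)\le\coc(g_l)-\coc(g_0)$.
Then $k(0)=0$, the sequence $k(l)$ is non-decreasing with bounded
increments, and $\coc_{\hat w|k(l)}\doteq\coc_{\hat v|l}$.

The germs $a_l=h_{k(l)}g_l^{-1}$ lie in a fixed compact subset of
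$\G|_X$. So each $a_l$ with $l\ge 1$ is a germ of an element $A_l$ from
a fixed finite set of extendable elements, defined on a ball of fixed
radius around $y_l$. Put $A_0=U$. Let $V_l$ be the contraction given by
the $(l+1)$st letter of $\hat v$. Let $H_l$ be the product given by the
letters of $\hat w$ in positions $k(l)+1, \ldots, k(l+1)$. The elements
\[A_lV_l\quad\text{and}\quad H_lA_{l+1}\]
have the same germ at $y_{l+1}$, and they belong to a fixed finite set
of extendable elements.

If $l<n$ and $z_{l+1}$ is close enough to $y_{l+1}$, then both are
defined at $z_{l+1}$. For the second this follows from~\eqref{eq:ball},
since $A_{l+1}(z_{l+1})$ is then $\epsilon$-close to $y'_{k(l+1)}$.
By~(H), we get $A_l(z_l)=H_lA_{l+1}(z_{l+1})$. In view
of~\eqref{eq:contraction}, this holds for all $l<j=n-n_0$, where $n_0$
is a constant. If $c_U$ is large, then $j>0$, and
\[U(z)=H_0\cdots H_{j-1}A_j(z_j)\in\en(F_{\hat w|k(j)}).\]
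Moreover, $\coc_{\hat w|k(j)}\doteq\coc_v$. So $k(j)\ge|w|$ when $c_U$
is large, and $U(z)\in\en(F_w)$.
\end{proof}

\begin{theorem}
\label{th:metric}
Suppose that $\G$ is Hausdorff and $\coc$ has bounded distortion. Then,
for all small $\alpha>0$, there is a hyperbolic metric $\rho$ of
exponent $\alpha$. Moreover, every $g\in\G|_X$ has a neighborhood
$U\in\pG$ such that
\[\rho(U(y), U(z))\asymp e^{-\alpha\coc(g)}\rho(y, z)\]
for all distinct $y, z\in X\cap U^{-1}(X)$, with constants independent
of $g$.
\end{theorem}

\begin{proof}
For $y, z\in X$ put
\[\ell(y, z)=\sup\{\coc_w\;:\;y, z\in\en(F_w)\}\in[0, \infty].\]
The sets $\en(F_w)$ are open and satisfy~\eqref{eq:contraction}. Hence
$\ell$ is infinite exactly on the diagonal, and $\ell(y, z)\to\infty$ if
and only if $z\to y$. Every point has itineraries with $\coc_w$ a
bounded amount below, or above, any given non-negative number.
Lemma~\ref{lem:engulf} for the identity of $W$ gives
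\begin{equation}
\label{eq:engulf}
z\in\en(F_w)\qquad\text{if $w$ is an itinerary of $y$ and }
\coc_w\le\ell(y, z)-c.
\end{equation}
Applying this to two points $z, z'$ and one itinerary of $y$, we obtain
\[\ell(z, z')\ge\min(\ell(y, z), \ell(y, z'))-c.\]

Frink's lemma~\cite{frink,schroeder} states that if a symmetric function
$q\ge 0$ vanishes exactly on the diagonal and satisfies
$q(z, z')\le 2\max(q(y, z), q(y, z'))$, then there is a metric between
$q/4$ and $q$. For small $\alpha$ it yields a metric
$\rho\asymp e^{-\alpha\ell}$. By Lemma~\ref{lem:engulf}, every
extendable $U$ is $\rho$-Lipschitz on $X\cap U^{-1}(X)$.

Let $y, z\in X\cap F_u^{-1}(X)$ be distinct, and suppose that $u$ is an
itinerary of $F_u(y)$. We claim that
\begin{equation}
\label{eq:scaling}
\ell(F_u(y), F_u(z))\doteq\coc_u+\ell(y, z).
\end{equation}
If $y, z\in\en(F_v)$, then their images lie in $\en(F_{uv})$, which
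gives the lower bound. For the upper bound, take an itinerary $w$ of $y$
with $\coc_w>\ell(y, z)$ and $\coc_w\doteq\ell(y, z)$. Then
$z\notin\en(F_w)$, so $F_u(z)\notin\en(F_{uw})$. But $uw$ is an
itinerary of $F_u(y)$, so~\eqref{eq:engulf} gives
$\ell(F_u(y), F_u(z))<\coc_{uw}+c$.

Restrict each $F_i$ so that its range becomes the interior of $K_i$. The
restrictions $F_i'$ form a contracting system, and $u$ is an itinerary
of every point of $X\cap\en(F_u')$. By~\eqref{eq:scaling}, the metric
$\rho$ satisfies Definition~\ref{def:metric} for this system.

Finally, let $g\in\G|_X$. Apply~(T) to descending rays of the new system
starting at $\be(g)$ and at $g$. They eventually come within a distance
independent of $g$. So $g=F_w'a(F_v')^{-1}$ for some words $v, w$ and
some $a$ in a fixed compact set. Cover this set by finitely many
extendable elements, and let $A$ be one that contains $a$. These
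elements are bi-Lipschitz for $\rho$, and
$\coc(g)\doteq\coc_w-\coc_v$. Hence $U=F_w'A(F_v')^{-1}$ has the
required property.
\end{proof}

\end{document}
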